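\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathfrak{E}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\Near}{Near}

\begin{document}

\title{Optimal Scott Spectral Gaps for Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C15, 03C57, 03C75, 03E15, 06A05}

\begin{abstract}
Gonzalez and Harrison-Trainor asked for the least $\beta$ such that every satisfiable $\Pi_\alpha$ sentence of linear orders has a model of Scott rank at most $\beta$. They showed that $\beta\leq\alpha+3$, and that $\beta\geq\alpha+1$ for most $\alpha$. We answer their question for every countable $\alpha$: the least bound is $\alpha+1$ for all $\alpha\geq 4$, and it is $1,1,2$ for $\alpha=1,2,3$. Our main tool is the method by which Chen, Gonzalez, and Harrison-Trainor obtained optimal definitions of back-and-forth types. At limit ordinals $\lambda$ we prove more: every countable linear order is $\equiv_\lambda$-equivalent to one in which any two $\equiv_\lambda$-equivalent tuples are automorphic.
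\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Scott \cite{Sco65}, each countable structure is the only countable model of some sentence of $\mc{L}_{\omega_1\omega}$. The complexity of such a \emph{Scott sentence} is measured by the hierarchy of $\Sigma_\alpha$ and $\Pi_\alpha$ formulas, in which countable disjunctions count as existential quantifiers and countable conjunctions as universal ones. Following Montalb\'an \cite{MonSR}, the \emph{Scott rank} $\SR(\mc{M})$ is the least $\alpha\geq1$ for which $\mc{M}$ has a $\Pi_{\alpha+1}$ Scott sentence. He showed that it is also the least $\alpha$ for which every automorphism orbit of tuples is $\Sigma_\alpha$-definable without parameters.

This paper concerns the relation between the complexity of a theory and that of its simplest model. For arbitrary structures there is none. Answering a question of Montalb\'an, Harrison-Trainor \cite{HT} found, for each $\alpha<\omega_1$, a satisfiable $\Pi_2$ sentence with no model of Scott rank below $\alpha$. Gonzalez and Harrison-Trainor \cite{GHT} discovered that such \emph{Scott spectral gaps} are bounded for linear orders, and they asked for the exact bound.

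\begin{definition}
For $1\leq\alpha<\omega_1$, let $g(\alpha)$ be the least $\beta$ such that every satisfiable $\Pi_\alpha$ sentence extending the theory of linear orders has a model of Scott rank at most $\beta$.
\end{definition}

\noindent The best previous estimates are the following. The lower bound at limit ordinals first appeared in work of Gonzalez, Harrison-Trainor, and Ho \cite{GHTH}.

\begin{theorem}[Gonzalez and Harrison-Trainor \cite{GHT}]\label{thm:ght}
For every $\alpha$ we have $g(\alpha)\leq\alpha+3$. If $\alpha$ is a limit ordinal, or $\alpha=\lambda+n$ with $\lambda$ zero or a limit and $4\leq n<\omega$, then $g(\alpha)\geq\alpha+1$.
\end{theorem}

\noindent Since then, Harrison-Trainor and Kim \cite{HTK} have proved the upper bound $\alpha+2$ for trees. We determine $g$ completely. Apart from three small exceptional values, the gap is always one.

\begin{theorem}\label{thm:main}
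Every satisfiable $\Pi_\alpha$ sentence of linear orders has a model with a $\Pi_{\alpha+2}$ Scott sentence. Moreover:
\begin{enumerate}
\item $g(1)=g(2)=1$ and $g(3)=2$.
\item $g(\alpha)=\alpha+1$ for every $\alpha\geq4$.
\end{enumerate}
\end{theorem}

Write $(\mc{M},\bar a)\leq_\alpha(\mc{N},\bar b)$ for the standard asymmetric back-and-forth relations, and $\equiv_\alpha$ when the relation holds in both directions. By Karp's theorem, for $\alpha\geq1$ the former says that every $\Pi_\alpha$ formula true of $\bar a$ is true of $\bar b$. Our starting point is the proof by Chen, Gonzalez, and Harrison-Trainor \cite{CGHT} that $\{\mc{N}:\mc{M}\leq_\alpha\mc{N}\}$ has a $\Pi_{\alpha+2}$ definition. They define back-and-forth types only \emph{inside} $\mc{M}$, where no extra quantifiers are needed, and then add a sentence certifying that these internal definitions are still correct.

The same idea gives the saving at successor levels. A $\Sigma_\beta$ property of a tuple in a linear order need not follow from $\Sigma_\beta$ properties of the intervals it cuts out. This led to the use in \cite{GHT} of the larger classes $\E_\beta$. Inside one fixed order, however, such a factorization does exist, and a $\Pi_{\beta+1}$ sentence can certify it. This lets us treat the two sides of a point independently while staying at the level of the given theory. In the next statement, $\forall\E_\beta$ is the class from \cite{CGHT}; it contains $\Pi_{\beta+1}$.

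\begin{theorem}\label{thm:successor}
Let $\beta\geq2$. Every satisfiable $\forall\E_\beta$ sentence of linear orders has a model of Scott rank at most $\beta+2$.
\end{theorem}

For a $\Pi_\lambda$ sentence with $\lambda$ a limit this gives only $\lambda+2$, and a different construction is needed. We use the definability theorem of \cite{CGHT} to prove absorption laws for back-and-forth types. From these we extract a family of $\Pi_\lambda$-types with the amalgamation property.

\begin{theorem}\label{thm:limit}
Let $\lambda<\omega_1$ be a limit ordinal and let $\mc{A}$ be a countable linear order. There is a countable $\mc{B}\equiv_\lambda\mc{A}$ in which any two $\equiv_\lambda$-equivalent tuples are automorphic. In particular, $\SR(\mc{B})\leq\lambda+1$.
\end{theorem}

We also obtain a bound on the gaps higher up in a Scott spectrum. The corresponding bound in \cite{GHT} is $\beta+5$.

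\begin{corollary}\label{cor:gaps}
Let $\beta\geq2$. If a $\Pi_{\beta+1}$ sentence of linear orders has a model of Scott rank at least $\beta$, then it has one of Scott rank $\beta$, $\beta+1$, or $\beta+2$.
\end{corollary}

Several other ingredients come from earlier work. The outline of the successor case follows \cite{GHT}: in a Henkin construction, each interval is either pinned down or made different from the others, and the remaining symmetries are handled by a theorem of Lindenbaum and Tarski. Our absorption laws are approximate forms of classical results of Lindenbaum; arguments of this kind for back-and-forth relations were used by Gonzalez and Montalb\'an \cite{GM}. The orbitals of Section \ref{sec:limit} are borrowed from the theory of ordered permutation groups \cite{Glass}. We have not tried to carry the method over to trees.

\begin{question}
Does every satisfiable $\Pi_\alpha$ sentence of trees have a model of Scott rank at most $\alpha+1$?
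\end{question}

\section{Definitions of back-and-forth types}

We collect here the results that we will quote. All structures are countable, except for the ultrapower in Section \ref{sec:limit}. The first lemma provides the internal definitions of types (see \cite[Lemma II.62]{MonBook}).

\begin{lemma}\label{lem:internal}
Let $\delta\geq1$, and let $(\mc{M},\bar a)$ belong to a countable family $\mc{F}$ of structures with tuples. There is a $\Pi_\delta$ formula which holds of $(\mc{N},\bar b)\in\mc{F}$ exactly when $(\mc{M},\bar a)\leq_\delta(\mc{N},\bar b)$.
\end{lemma}

\begin{proof}
For each member of $\mc{F}$ where the relation fails, choose a $\Pi_\delta$ formula witnessing the failure. Take the conjunction.
\end{proof}

The only formal properties of $\forall\E_\beta$ that we need are that it contains $\Pi_{\beta+1}$ and is closed under subformulas and countable conjunctions. For Theorem \ref{thm:main} the reader may replace it by $\Pi_{\beta+1}$ throughout.

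\begin{theorem}[Chen, Gonzalez, and Harrison-Trainor \cite{CGHT}]\label{thm:cght}
Let $\mc{M}$ be a countable structure and $\beta\geq1$.
\begin{enumerate}
\item For each $\bar a\in\mc{M}$ there is a $\Pi_{\beta+3}$ formula which holds of an arbitrary $(\mc{N},\bar b)$ exactly when $(\mc{N},\bar b)\equiv_\beta(\mc{M},\bar a)$.
\item There is a $\forall\E_\beta$ sentence whose models are the $\mc{N}$ with $\mc{N}\leq_\beta\mc{M}$.
\item Let $\rho$ be a $\forall\E_\beta$ sentence true in $\mc{M}$. Let $\pi_i(\bar x_i)$, $i\in\omega$, be $\Pi_\beta$ formulas such that no $\pi_i^{\mc{M}}$ contains a non-empty $\Sigma_\beta$-definable set. Then $\rho$ has a countable model in which no $\pi_i$ is realized.
\end{enumerate}
\end{theorem}

An \emph{interval} of a linear order $\mc{M}$ is a possibly empty suborder $(u,v)$, given together with its endpoints $u<v$ in $\mc{M}\cup\{\pm\infty\}$. A tuple cuts $\mc{M}$ into finitely many intervals, its \emph{gaps}. We use the following standard facts for $\gamma\geq1$ without comment (see \cite[Chapter 15]{AK}).
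\begin{itemize}
\item For tuples ordered in the same way, $(\mc{M},\bar a)\leq_\gamma(\mc{N},\bar b)$ if and only if each gap of $\bar a$ is $\leq_\gamma$ the corresponding gap of $\bar b$.
\item The relation $\equiv_\gamma$ is preserved by ordered sums, finite or infinite.
\item If $\mc{M}\equiv_{\gamma+2}\mc{N}$, then for each $\bar a\in\mc{M}$ there is $\bar b\in\mc{N}$ with $(\mc{M},\bar a)\equiv_\gamma(\mc{N},\bar b)$.
\end{itemize}
We write $D\cdot n$ for the sum of $n$ copies of $D$. Each statement about linear orders has a \emph{mirror image}, obtained by reversing all of the orders.

\begin{theorem}[Lindenbaum and Tarski {\cite[Theorem 1.44]{Tarski}}]\label{thm:LT}
If for every $n$ the linear order $R$ has an initial segment isomorphic to $D\cdot n$, then $D+R\cong R$.
\end{theorem}

By a \emph{Henkin construction} we mean the usual proof of the model existence theorem. One builds an increasing sequence of finite satisfiable sets of sentences, called conditions, using new constants. The tasks are to decide atomic sentences, to choose disjuncts and existential witnesses, and to add conjuncts and instances of universal sentences. Each task can be carried out in any given model of the current condition. The structure on the constants satisfies every sentence that was ever added.

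\section{Upper bounds at successor levels}\label{sec:successor}

In this section we fix $\beta\geq2$ and prove Theorem \ref{thm:successor}. We first describe the sentences that may be added to a condition. We then find such a sentence which controls the orbit of a given point.

\subsection{Generic sentences}

Call a subset of $\mc{M}^n$ \emph{open} if it is $\Sigma_\beta$-definable without parameters. Because $\mc{M}$ is countable, this is a topology.

\begin{definition}
A sentence is \emph{generic for $\mc{M}$} if it is a countable conjunction of sentences $\forall\bar x(\sigma\to\tau)$, where $\sigma$ and $\tau$ are $\Sigma_\beta$ and $\sigma^{\mc{M}}$ is contained in the closure of $\tau^{\mc{M}}$.
\end{definition}

\noindent Generic sentences are $\Pi_{\beta+1}$. Up to equivalence, they include all $\Pi_{\beta+1}$ sentences true in $\mc{M}$.

\begin{lemma}\label{lem:generic}
If $\chi$ is generic for $\mc{M}$ and $\rho$ is a $\forall\E_\beta$ sentence true in $\mc{M}$, then $\chi\wedge\rho$ has a countable model.
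\end{lemma}

\begin{proof}
For each conjunct $\forall\bar x(\sigma\to\tau)$, let $\sigma'$ define the interior of the complement of $\sigma^{\mc{M}}$. Then $\sigma'\vee\tau$ defines a dense set. By Theorem \ref{thm:cght}(3) we can omit all of the formulas $\neg(\sigma'\vee\tau)$ while preserving $\rho$ and all of the sentences $\forall\bar x\,\neg(\sigma\wedge\sigma')$.
\end{proof}

Now let $\mc{M}$ be a linear order. We let variables range over $\pm\infty$ as well, so that we can speak of open sets of intervals. For sentences $\varphi$ and $\psi$, say that a point $b$ \emph{satisfies} $(\varphi,\psi)$ if $(-\infty,b)\models\varphi$ and $(b,\infty)\models\psi$. Let $\varphi+\psi$ say that there is such a point.

For each interval $J$ of $\mc{M}$ and $1\leq\delta<\beta$, Lemma \ref{lem:internal} gives a $\Pi_\delta$ sentence $\theta_{J,\delta}$ which holds in an interval $J'$ of $\mc{M}$ exactly when $J\leq_\delta J'$. Let $S$ be the closure of these sentences under $\wedge$ and $+$. It is a countable set of $\Sigma_\beta$ sentences. A \emph{box} is a formula which specifies how a tuple is ordered and prescribes one sentence from $S$ for each of its gaps.

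\begin{lemma}\label{lem:boxes}
In any interval $G$ of $\mc{M}$, the boxes define a base for the topology.
\end{lemma}

\begin{proof}
Suppose that $\bar a$ satisfies a $\Sigma_\beta$ formula $\sigma$ because $G\models\psi(\bar a,\bar b)$, where $\psi$ is $\Pi_\delta$ and $1\leq\delta<\beta$. If $\bar b$ cuts a gap of $\bar a$ into $J_0,\dots,J_k$, prescribe $\theta_{J_0,\delta}+\dots+\theta_{J_k,\delta}$ for that gap. For any $\bar a'$ in the resulting box there is $\bar b'$ with $(G,\bar a\bar b)\leq_\delta(G,\bar a'\bar b')$. So $\bar a'$ satisfies $\sigma$.
\end{proof}

If we name a tuple $\bar c$ by constants, then the boxes for the tuples $\bar a\bar c$ form a base for $(\mc{M},\bar c)$. This has two consequences. First, the topology induced on a gap $G$ of $\bar c$ is the topology of $G$, so the relativization of a sentence generic for $G$ is generic for $(\mc{M},\bar c)$. Second, if $x$ is an entry of $\bar c$, then the pairs consisting of an interval to the right of $x$ and an interval to its left carry the product topology.

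\subsection{Atomic and wild intervals}

The \emph{label} of a linear order is the set of sentences from $S$ true in it. Call a linear order \emph{atomic} if, for each of its intervals $J$ and each $b\in J$, some pair from $S$ \emph{isolates} $b$ in $J$. This means that $b$ satisfies the pair in $J$, and that all points satisfying it in $J$ give the same two labels to the parts of $J$ on their left and right.

\begin{lemma}\label{lem:atomic}
Atomic orders with the same label are isomorphic. Every interval of an atomic order has Scott rank at most $\beta$.
\end{lemma}

\begin{proof}
Intervals of atomic orders are atomic. Let $J$ and $J'$ be atomic with the same label, and let $(\varphi,\psi)$ isolate $b\in J$. Some $b'\in J'$ satisfies $(\varphi,\psi)$. If $b'$ satisfies a pair $(\xi,\zeta)$ from $S$, then $(\varphi\wedge\xi)+(\psi\wedge\zeta)$ holds in $J'$ and hence in $J$, so $b$ satisfies $(\xi,\zeta)$. In particular $b$ satisfies a pair isolating $b'$, and the same argument applies in the other direction. Thus $b$ and $b'$ cut $J$ and $J'$ into parts with equal labels. A back-and-forth argument gives $J\cong J'$.

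Consequently a pair isolating $b$ in $J$ defines its orbit. The orbit of $b_1<\dots<b_n$ is defined by isolating $b_1$ in $J$, then $b_2$ in the part to the right of $b_1$, and so on. This is a $\Sigma_\beta$ formula.
\end{proof}

Let $G$ be an interval of $\mc{M}$. For $\varphi\in S$ let $[\varphi]$ be the open set of intervals of $G$ which satisfy $\varphi$. An open set $U$ of intervals of $G$ is \emph{decided} if each $[\varphi]$ is either disjoint from $U$ or dense in $U$. Choose a $\Sigma_\beta$ formula defining the interior of the complement of the union of all decided sets. In any linear order, we call the intervals satisfying this formula \emph{wild}. A non-empty open set of wild intervals of $G$ is not decided, and so:
\begin{itemize}
\item[$(*)$] Every non-empty open set of wild intervals of $G$ has non-empty open subsets $U_0$ and $U_1$ such that some $\varphi\in S$ is false throughout $U_0$ and true throughout $U_1$.
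\end{itemize}
The next lemma says that, generically, a segment without wild intervals is determined up to isomorphism.

\begin{lemma}\label{lem:tame}
There is a sentence $\chi_G$, generic for $G$, with the following property and its mirror image. Let $\mc{N},\mc{N}'\models\chi_G$, and let $w\in\mc{N}\cup\{\infty\}$ be such that no interval $(u,v)$ with $v\leq w$ is wild in $\mc{N}$. Then $(-\infty,w)$ is atomic, and it is isomorphic to $(-\infty,w')$ for some $w'\in\mc{N}'\cup\{\infty\}$, where $w'=\infty$ if and only if $w=\infty$.
\end{lemma}

\begin{proof}
Let $\sigma_i(u,v)$, $i\in\omega$, define decided sets whose union contains all decided sets. Let $\mu(w)$ say that some $(u,v)$ with $v\leq w$ is wild, and let $\mu'$ define the interior of the complement of $\mu^G$. Let $\chi_G$ be the conjunction of the following generic sentences, together with the mirror images of (d) and (e).
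\begin{enumerate}
\item[(a)] Every interval is wild or satisfies some $\sigma_i$.
\item[(b)] For each $i$ and $\varphi\in S$: every interval satisfying $\sigma_i$ is a model of $\varphi$, if $[\varphi]$ is dense in $\sigma_i^G$, and is a model of $\neg\varphi$ otherwise.
\item[(c)] For each $j,k$: a triple $u<b<v$ satisfies $\sigma_j(u,b)\wedge\sigma_k(b,v)$ if and only if it lies in one of the boxes which imply this formula in $G$.
\item[(d)] Every $w$ satisfies exactly one of $\mu$ and $\mu'$.
\item[(e)] For each $i$: the sentences $(\exists w<\infty)[\mu'(w)\wedge\sigma_i(-\infty,w)]$ and $\mu'(\infty)\wedge\sigma_i(-\infty,\infty)$ have the same truth values as in $G$.
\end{enumerate}
Here (c), which certifies the internal factorization, is true in $G$ by Lemma \ref{lem:boxes}.

Let $w$ be as in the statement and let $u<b<v\leq w$. By (a), $\sigma_j(u,b)\wedge\sigma_k(b,v)$ holds for some $j,k$. By (c), the triple lies in a box which implies this formula in $\mc{N}$. Moving $b$ within $(u,v)$ does not change the outer gaps. So by (b), the two sentences which the box prescribes for $(u,b)$ and $(b,v)$ isolate $b$ in $(u,v)$. Thus $(-\infty,w)$ is atomic.

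By (a) and (d), $w$ satisfies $\mu'(w)\wedge\sigma_i(-\infty,w)$ for some $i$. By (e), so does some $w'$ of the required kind in $\mc{N}'$. By (d) and the previous paragraph $(-\infty,w')$ is atomic, and by (b) it has the same label as $(-\infty,w)$. Now apply Lemma \ref{lem:atomic}.
\end{proof}

\subsection{Defining the orbits}

Call a linear order \emph{simple} if it has the form $J_0+1+\dots+1+J_k$, where every interval of every $J_i$ has Scott rank at most $\beta$. Intervals of simple orders are simple, and simple orders have $\Sigma_{\beta+2}$ Scott sentences.

\begin{lemma}\label{lem:point}
Let $\bar c$ be an increasing tuple in a linear order $\mc{M}$, with one entry distinguished. There is a sentence $\chi(\bar c)$, generic for $(\mc{M},\bar c)$, with the following property. Suppose that $\mc{N}$ is a linear order, $\mc{N}\models\chi(\bar d)$, and $(\mc{N},\bar d)\leq_{\beta+1}(\mc{N},\bar d')$. Then the distinguished entries $x$ of $\bar d$ and $x'$ of $\bar d'$ are automorphic, and if $x\neq x'$ then the interval between them is simple.
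\end{lemma}

\begin{proof}
We put into $\chi$ that $\bar c$ is increasing, and the relativization of $\chi_G$ to $G$ for each gap $G$ of $\bar c$. Call an interval \emph{right-wild} if it is a wild interval of one of the gaps to the right of the distinguished entry, and define \emph{left-wild} in the same way. An interval $(u,v)$ is to the left of $x$ if $v\leq x$.

\begin{claim}\label{claim:separate}
We can add generic conjuncts to $\chi$ so that, for all $\mc{N},\bar d,\bar d'$ as in the lemma, no interval which is right-wild over $\bar d$ is isomorphic to an interval to the left of $x'$. The same goes for the mirror image.
\end{claim}

\begin{proof}
Work in $(\mc{M},\bar c)$. Let $Z$ be the space of pairs $(I,J)$ with $I$ right-wild and $J$ to the left of the distinguished entry. Call an open rectangle $U\times V\subseteq Z$ \emph{separated} if some $\varphi\in S$ has one truth value throughout $U$ and the other throughout $V$. Given any non-empty open rectangle $U\times V\subseteq Z$, take $U_0,U_1\subseteq U$ and $\varphi$ from $(*)$. If $\varphi$ holds somewhere in $V$, then $U_0\times(V\cap[\varphi])$ is separated. Otherwise $U_1\times V$ is. As $Z$ has the product topology, the union of the separated rectangles is dense in $Z$.

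Write this union as $\bigvee_i\xi_i(I)\wedge\zeta_i(J)$, where the $i$th rectangle is separated by $\varphi_i$. Add to $\chi$ that every pair satisfying the definition of $Z$ satisfies this disjunction. Also add that $\xi_i$ and $\zeta_i$ imply the same truth values for $\varphi_i$ as they do in $\mc{M}$.

Now let $I$ be right-wild over $\bar d$ in $\mc{N}$, and let $X$ be the set of $i$ for which $\xi_i(I)$ holds over $\bar d$. Then $\bar d$ satisfies the $\Pi_{\beta+1}$ formula saying that every interval to the left of the distinguished entry satisfies $\bigvee_{i\in X}\zeta_i$. Both this formula and $\chi$ pass to $\bar d'$. Hence each interval to the left of $x'$ disagrees with $I$ about some $\varphi_i$.
\end{proof}

Note that the claim also applies to the pair $\bar d',\bar d'$. By symmetry we may assume that $x<x'$. Let $C=(x,x')$, and for $n\geq1$ let $C_n=(C+1)\cdot(n-1)+C$.

\begin{claim}
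For each $n\geq1$, the order $C_n$ is simple, and there are points $w<x$ and $w'>x'$ with $(w,x)\cong C_n\cong(x',w')$.
\end{claim}

\begin{proof}
We use induction on $n$. There are points $z$ and $z'$ with $(x,z)\cong C_n\cong(z',x')$. For $n=1$ take $z=x'$ and $z'=x$. For $n>1$ take the points $w'$ and $w$ obtained for $n-1$.

Every subinterval of $(x,z)$ is isomorphic to a subinterval of $(z',x')$. By Claim \ref{claim:separate}, none of them is right-wild over $\bar d$. Apply Lemma \ref{lem:tame} to each gap of $\bar d$ from $x$ up to $z$ and the corresponding gap of $\bar d'$. We find that $C_n$ is simple and that $(x',w')\cong C_n$ for some point $w'$.

Now every subinterval of $(z',x')$ is isomorphic to an interval to the right of $x'$, so none of them is left-wild over $\bar d'$. The mirror image of Lemma \ref{lem:tame}, applied from $\bar d'$ to $\bar d$, gives $w$.
\end{proof}

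By Theorem \ref{thm:LT} and its mirror image,
\begin{align*}
(x,\infty)&=C+1+(x',\infty)\cong(x',\infty),\\
(-\infty,x')&=(-\infty,x)+1+C\cong(-\infty,x).
\end{align*}
So $x$ and $x'$ are automorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:successor}]
Perform a Henkin construction with $\forall\E_\beta$ sentences, starting from the given one. For each constant $c$ we add one task. Take a countable model $\mc{M}$ of the current condition. Let $\bar c$ list in increasing order the values of $c$ and of the constants used so far, with $c$ distinguished. Add the sentence $\chi(\bar c)$ from Lemma \ref{lem:point}. The condition remains satisfiable by Lemma \ref{lem:generic}. Let $\mc{B}$ be the resulting model.

Each $x\in\mc{B}$ is the distinguished entry of a tuple $\bar d$ to which Lemma \ref{lem:point} applies. The set of $\bar d'\geq_{\beta+1}\bar d$ is $\Pi_{\beta+1}$-definable in $\mc{B}$ by Lemma \ref{lem:internal}, and its projection to the distinguished entry is the orbit of $x$. So orbits of points are $\Sigma_{\beta+2}$-definable, and the interval between two automorphic points is simple.

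Consider now $a_1<\dots<a_n$. Call $i<n$ \emph{short} if some automorphic image of $a_i$ is $\geq a_{i+1}$. In that case $(a_i,a_{i+1})$ is simple. So there is a $\Sigma_{\beta+2}$ formula saying that $b_1<\dots<b_n$, that each $b_i$ is automorphic to $a_i$, and that $(b_i,b_{i+1})\cong(a_i,a_{i+1})$ for each short $i$. Suppose that $\bar b$ satisfies it and that $i$ is not short. The downward closure $I$ of the orbit of $a_i$ is invariant under automorphisms and does not contain $a_{i+1}$. Use on $I$ an automorphism taking $a_i$ to $b_i$, and on its complement one taking $a_{i+1}$ to $b_{i+1}$. This shows that $(a_i,a_{i+1})\cong(b_i,b_{i+1})$. Thus all corresponding gaps of $\bar a$ and $\bar b$ are isomorphic, and the formula defines the orbit of $\bar a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
Let $\mc{A}$ be a model with $\SR(\mc{A})\geq\beta$. By Theorems \ref{thm:cght}(2) and \ref{thm:successor} there is a model $\mc{B}\leq_\beta\mc{A}$ with $\SR(\mc{B})\leq\beta+2$. If $\SR(\mc{B})<\beta$, then $\mc{B}$ has a $\Pi_\beta$ Scott sentence. This would hold in $\mc{A}$, a contradiction.
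\end{proof}

\section{Upper bounds at limit levels}\label{sec:limit}

We now prove Theorem \ref{thm:limit}. The difficulty is that two $\Pi_\lambda$-types of points may each be consistent with the theory of an interval without being jointly consistent with it. We will show that the types can be chosen one at a time so that this never happens.

\subsection{Absorption up to back-and-forth equivalence}

The following lemma replaces Theorem \ref{thm:LT}.

\begin{lemma}\label{lem:chain}
Let $\gamma\geq1$ and $D=C+1$. If $E_j\equiv_{\gamma+4}D+E_{j+1}$ for all $j\in\omega$, then $E_0\equiv_\gamma D+E_0$.
\end{lemma}

\begin{proof}
Let $\mc{A}_j=D\cdot j+E_j$, with constants $z_1,\dots,z_j$ for the last points of the copies of $D$, and let $z_0=-\infty$. Then $\mc{A}_j$ and $\mc{A}_{j+1}$ satisfy the same $\Sigma_{\gamma+4}$ sentences about $z_1,\dots,z_j$. So a finite set of $\Pi_{\gamma+3}$ sentences with further constants which is satisfiable in $\mc{A}_j$ is also satisfiable in $\mc{A}_{j+1}$.

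Perform a Henkin construction in which the $j$th condition is satisfiable in $\mc{A}_j$. Using Theorem \ref{thm:cght}(1), start with the $\Pi_{\gamma+3}$ sentence saying that the order is $\equiv_\gamma E_0$, and at stage $j\geq1$ add that $z_{j-1}<z_j$ and $(z_{j-1},z_j)\equiv_\gamma C$. The result is $\equiv_\gamma E_0$, and it is also $\equiv_\gamma D\cdot\omega+K$ for some $K$. The last order is unchanged by adding $D$ on the left.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\gamma\geq1$ and $D=C+1$.
\begin{enumerate}
\item If $R\equiv_{\gamma+4}D+R+K$, then $R\equiv_\gamma D+R$.
\item If $R\equiv_{\gamma+6}D+R$ and $y\in R$, then either $R_{<y}\equiv_\gamma D+R_{<y}$, or there are $j\in\omega$ and $y'\in D$ with
\[ R_{<y}\equiv_\gamma D\cdot j+D_{<y'}\qquad\text{and}\qquad R_{>y}\equiv_\gamma D_{>y'}+R.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:chain} to $E_j=R+K\cdot j$. For (2), let $y_0=y$. Given $y_j\in R$, choose $y'$ with $(R,y_j)\equiv_{\gamma+4}(D+R,y')$. If $y'$ lies in the summand $R$, call it $y_{j+1}$ and continue. If this process stops, the second alternative holds. If it does not, apply Lemma \ref{lem:chain} to $E_j=R_{<y_j}$.
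\end{proof}

\subsection{Types in an ultrapower}

Fix $\mc{A}$ and $\lambda$, and a sequence $(\delta_n)_{n\in\omega}$ cofinal in $\lambda$ with $\delta_0\geq1$ and $\delta_{n+1}\geq\delta_n+6$. Let $\mc{A}^*$ be the ultrapower of $\mc{A}$ by a non-principal ultrafilter on $\omega$. Tuples may contain $\pm\infty$, but a \emph{point} is always an element of $\mc{A}^*$. A set of tuples is \emph{internal} if it is an ultraproduct of sets of tuples from $\mc{A}$, and \emph{standard} if it is the ultrapower of one such set. By \emph{saturation} we mean that countably many internal sets with the finite intersection property have a common element.

For intervals of $\mc{A}^*$, write $I\approx_nJ$ if they are $\equiv_{\delta_n}$-equivalent in almost all coordinates. For tuples, write $\bar a\approx_n\bar b$ if they are ordered in the same way and corresponding gaps are $\approx_n$-equivalent. These relations are standard. Let $\approx$ be their intersection. We say that $x\approx x'$ \emph{over} $\bar a$ if $\bar ax\approx\bar ax'$, and likewise for $\approx_n$. To avoid confusion with intervals, we write tuples without parentheses.

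If $I\approx_{n+1}J$, then any finitely many points of $I$ can be matched in $J$ so that corresponding subintervals are $\approx_n$-equivalent. By saturation, the same holds with $\approx$ in both places. We call this property, and its version for tuples, \emph{extension}.

An initial or final segment of an interval will now mean a subinterval with the same left or right endpoint. Applying Lemma \ref{lem:absorb}(1) in each coordinate gives:
\begin{itemize}
\item[$(\dagger)$] If $I$ is $\approx$ an initial segment of $J$, and $J$ is $\approx$ a final segment of $I$, then $I\approx J$.
\end{itemize}
Indeed, if the final segment is proper, then $I\approx D+J$ and $J\approx I+K\approx D+J+K$, so $J\approx D+J\approx I$.

An interval is \emph{near-standard} if for each $n$ its coordinates almost all lie in one $\equiv_{\delta_n}$-class. A tuple is near-standard if for each $n$ it is $\approx_n$ a tuple from $\mc{A}$. This holds if and only if all of its gaps are near-standard: if the gaps are almost always $\equiv_{\delta_{n+1}}$ to $K_0,\dots,K_k$, then $K_0+1+\dots+1+K_k\equiv_{\delta_{n+1}}\mc{A}$, and we can match the $k$ points in $\mc{A}$. The $\approx$-class of a near-standard tuple is a countable intersection of standard sets.

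\begin{lemma}\label{lem:nearstandard}
{\ }
\begin{enumerate}
\item Let $\Phi$ be a countable intersection of standard sets. If two fixed entries bound $\approx$-equivalent intervals in all members of $\Phi$, then these intervals are near-standard.
\item Let $\bar c$ be near-standard, and let $\Psi$ be a standard $\approx_n$-invariant set. If $\bar cy\in\Psi$ for some point $y$, then $y$ can be chosen with $\bar cy$ near-standard.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\Phi$ as a decreasing intersection of standard sets $\Phi_k$, and let $I$ be one of the intervals. Given $n$, saturation gives $k$ such that every member of $\Phi_k$ yields an interval $\approx_nI$. Being standard and non-empty, $\Phi_k$ contains a tuple from $\mc{A}$.

For (2), choose $\bar a_k\approx_k\bar c$ in $\mc{A}$ for each $k>n$. By extension and \L o\'s's theorem there is $b_{n+1}\in\mc{A}$ with $\bar a_{n+1}b_{n+1}\in\Psi$. Recursively choose $b_{k+1}\in\mc{A}$ with $\bar a_{k+1}b_{k+1}\approx_{k-1}\bar a_kb_k$. By extension and saturation there is $y$ with $\bar cy\approx_{k-1}\bar a_kb_k$ for all $k>n$.
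\end{proof}

\subsection{Orbitals}

For $u<x<v$, the \emph{orbital} $O(u,x,v)$ is the convex hull of the set of points which are $\approx x$ over $uv$. If $y\in O(u,x,v)$, then by extension each point $\approx x$ over $uv$ lies weakly between two points $\approx y$ over $uv$. It follows that the orbitals partition $(u,v)$.

\begin{lemma}\label{lem:orbital}
Let $O$ be an orbital of $(u,v)$ and let $x,x'\in O$.
\begin{enumerate}
\item If $x\approx x'$, then $x\approx x'$ over $uv$.
\item If $x\approx x'$ over $uv$ and $z\notin O$, then $x\approx x'$ over $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $x<x'$. For (1), extension gives $v'$ with $(x',v')\approx(x,v)$. Comparing $v'$ with $v$, we see that one of $(x,v)$ and $(x',v)$ is $\approx$ an initial segment of the other. Each of them is $\approx$ a final segment of the other, since some $x''\geq x'$ is $\approx x$ over $uv$. So $(x,v)\approx(x',v)$ by $(\dagger)$. The mirror image gives $(u,x)\approx(u,x')$.

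For (2), by symmetry let $z$ lie above $O$. We must show that $(x,z)\approx(x',z)$, which is clear if $z\geq v$. Otherwise, apply Lemma \ref{lem:absorb}(2) in each coordinate to $D=(x,x']$, $R=(x',v)$, and the point $z$. If $(x,z)\not\approx(x',z)$, then the second alternative holds at every level $\delta_n$ with $n$ large. Because $(u,x)\approx(u,x')$, the copies of $D$ are absorbed on the left, so we obtain a point of $(x,x']$ which is $\approx_nz$ over $uv$. By saturation some point of $O$ is $\approx z$ over $uv$. This contradicts $z\notin O$.
\end{proof}

Say that $O$ \emph{reflects $v$} if there are $w<v'$ in $O$ with $(w,v')\approx(w,v)$. In that case any $x\in O$ can serve as $w$. To see this, take $x_1\leq w$ with $x_1\approx x$ over $uv$, note that $(x_1,v')\approx(x_1,v)$, and use extension. \emph{Reflecting $u$} is the mirror image, and $O$ is \emph{reflecting} if it reflects $u$ or $v$.

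\begin{lemma}\label{lem:easy}
Let $u<x,y<v$, let $uxv$ be near-standard, and let $O=O(u,x,v)$.
\begin{enumerate}
\item If $y\in O$ and the point $y$ is near-standard, then $uyv$ is near-standard.
\item If $y\notin O$ and $uyv$ is near-standard, then $uxyv$ is near-standard.
\item If $y\in O$, $uyv$ is near-standard, and $O$ is reflecting, then $uxy'v$ is near-standard for some $y'\approx y$ over $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we describe a configuration by order conditions, by equivalences $\approx$ between its own parts, and by equivalences with given near-standard tuples. We check that the relevant intervals are unique up to $\approx$, and then apply Lemma \ref{lem:nearstandard}(1). By extension, when checking uniqueness we may fix one of the near-standard subtuples.

For (1), consider the tuples $u'x_1y'x_2v'$ with $x_1\leq y'\leq x_2$, $y'\approx y$, and $u'x_iv'\approx uxv$ for $i=1,2$. Fixing $u'v'=uv$, Lemma \ref{lem:orbital}(1) gives $uy'v\approx uyv$.

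For (2), consider the tuples with $u'x'v'\approx uxv$ and $u'y'v'\approx uyv$. Fixing $u'y'v'=uyv$, Lemma \ref{lem:orbital}(2) gives $x'y\approx xy$.

For (3), say that $O$ reflects $v$. Consider the tuples with $u'x'v'\approx uxv$ and $u'y'v'\approx uyv$, together with a point $w\in(x',y']$ such that $(x',w)\approx(x',v')$. Such tuples exist. Fixing $u'x'v'=uxv$, take two solutions $w_1y_1$ and $w_2y_2$. Now $(x,y_1)$ is an initial segment of $(x,v)\approx(x,w_2)$, and so it is $\approx$ an initial segment of $(x,y_2)$. The same holds with the indices exchanged. As $(u,y_1)\approx(u,y_2)$, one of $(x,y_1)$ and $(x,y_2)$ is also $\approx$ a final segment of the other. So $(x,y_1)\approx(x,y_2)$ by $(\dagger)$.
\end{proof}

Thus amalgamation can fail only inside an orbital which is not reflecting. We now show that membership in such an orbital can be recognized at a bounded level. For an increasing triple $\tau$, let $\Near_{\tau,N}(y,x)$ say that there are $u',v'$ and $y^-\leq x\leq y^+$ such that $u'yv'$, $u'y^-v'$, and $u'y^+v'$ are all $\approx_N\tau$. This relation is internal and $\approx_{N+1}$-invariant. It depends only on $N$ and the $\approx_N$-class of $\tau$, and it is standard when $\tau$ is from $\mc{A}$.

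\begin{lemma}\label{lem:rigid}
Suppose that $O=O(u,y,v)$ is not reflecting, and let $x\in O$.
\begin{enumerate}
\item If $w\in O$ and $x'\approx x$ over $w$, then $x'\in O$.
\item There is $N$ such that every $x'\approx x$ with $\Near_{uyv,N}(y,x')$ is in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), by symmetry assume that $w<x$, and let $O'=O(w,x,\infty)$. If $v\in O'$, then $(w,v)$ is $\approx$ an initial segment of $(w,x)$, and $O$ reflects $v$. So $v\notin O'$, and $x'\approx x$ over $v$ by Lemma \ref{lem:orbital}(2). As $x'\approx x$ over $w$ and $u<w$, we get $x'\approx x$ over $uv$.

For (2), by saturation we can choose $n$ such that there are no $v',x''$ with
\begin{equation}\label{eq:noreflect}
x<v'\leq x'',\qquad (x,v')\approx_n(x,v),\qquad x''\approx_nx\text{ over }uv,
\end{equation}
and none satisfying the mirror image of \eqref{eq:noreflect}. Suppose that $x'\approx x$ and that $\Near_{uyv,N}(y,x')$ holds for every $N$. By saturation and extension, some point of $O$ is $\approx x'$ over $y$. Then $x'\in O$ by (1), and $x'\approx x$ over $uv$ by Lemma \ref{lem:orbital}(1). So by saturation there is $N$ such that
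\[ x'\approx x\ \text{ and }\ \Near_{uyv,N}(y,x')\quad\Longrightarrow\quad x'\approx_{n+1}x\text{ over }uv.\]

Take such an $x'\neq x$, and let $z<z'$ list $x$ and $x'$ in order. Suppose that $(z,v)\not\approx(z',v)$. Then $v\neq\infty$, because $z\approx z'$. Apply Lemma \ref{lem:absorb}(2) at a sufficiently high level to $D=(z,z']$, $R=(z',\infty)$, and the point $v$. In almost every coordinate there are $j\in\omega$ and $y'\in D$ with
\[ (x,v)\equiv_{\delta_{n+1}}(z',v)\equiv_{\delta_{n+1}}D\cdot j+D_{<y'}.\]
Since $z\approx_{n+1}z'$ over $uv$, we also have $(x,v)\equiv_{\delta_{n+1}}D\cdot(j+1)+(x,v)$. Let $v'\leq x''$ in $(x,v)$ match, at level $\delta_n$, the point $y'$ of the last copy of $D$ and the last point of that copy. The copies of $D$ are absorbed by $(u,x]$, so $v'$ and $x''$ satisfy \eqref{eq:noreflect}. This is a contradiction. Hence $(z,v)\approx(z',v)$, and by the mirror image $(u,z)\approx(u,z')$. So $x'\in O$.
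\end{proof}

\subsection{Compatible types}

By a \emph{type} we now mean the $\approx$-class of a near-standard point.

\begin{definition}
Types $p$ and $q$ are \emph{compatible} if, whenever $x\in p$ and $y\in q$ lie in $(u,v)$ and both $uxv$ and $uyv$ are near-standard, there is $x'\approx x$ over $uv$ with $ux'yv$ near-standard. We allow $x'=y$.
\end{definition}

\noindent This relation is symmetric by extension, and it is reflexive by Lemmas \ref{lem:orbital}(1) and \ref{lem:easy}(2). For a set $P$ of types, a \emph{$P$-tuple} is a near-standard tuple of points whose types are in $P$.

\begin{lemma}\label{lem:amalgam}
Let $P$ be pairwise compatible, let $\bar a$ be a subtuple of a $P$-tuple $\bar c$, and let $\bar ax$ be a $P$-tuple. Then $\bar cx'$ is a $P$-tuple for some $x'\approx x$ over $\bar a$.
\end{lemma}

\begin{proof}
Add the entries of $\bar c$ to $\bar a$ one at a time. If the new entry lies in the same gap as $x$, use compatibility to move $x$. Otherwise all of the gaps are already near-standard.
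\end{proof}

The next lemma is the main step. It says that the types compatible with finitely many earlier choices are dense.

\begin{lemma}\label{lem:dense}
Let $P$ be finite and pairwise compatible, and let $\bar c$ be a $P$-tuple. Let $\Psi$ be standard and $\approx_n$-invariant, with $\bar cy\in\Psi$ for some point $y$. Then $y$ can be chosen so that $\bar cy$ is near-standard and the type of $y$ is compatible with every type in $P$.
\end{lemma}

\begin{proof}
We build $P$-tuples $\bar c_0\subseteq\bar c_1\subseteq\cdots$, numbers $n_0<n_1<\cdots$, and points $y_s$ such that $\bar c_sy_s$ is near-standard and $\bar c_sy_{s+1}\approx_{n_s}\bar c_sy_s$. Let $\bar c_0=\bar c$ and $n_0=n$, and use Lemma \ref{lem:nearstandard}(2) to choose $y_0$ with $\bar cy_0\in\Psi$. List the triples $(p,\tau,N)$ with $p\in P$, $\tau$ from $\mc{A}$, and $N\in\omega$. At stage $s$, for the $s$th triple, we ask:
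\begin{quote}
Are there $x\in p$ and $y'$ such that $\bar c_sx$ is a $P$-tuple, $\bar c_sy'\approx_{n_s}\bar c_sy_s$, and $\Near_{\tau,N}(y',x)$?
\end{quote}
If so, let $\bar c_{s+1}=\bar c_sx$, and use Lemma \ref{lem:nearstandard}(2) to choose as $y_{s+1}$ such a $y'$ with $\bar c_{s+1}y'$ near-standard. If not, keep $\bar c_s$ and $y_s$. In both cases take $n_{s+1}>\max(n_s,N)$. By saturation there is $y$ with $\bar c_sy\approx_{n_s}\bar c_sy_s$ for all $s$. Then $\bar cy\in\Psi$, and each $\bar c_sy$ is near-standard.

Let $p\in P$. By extension, it is enough to verify compatibility for the point $y$ itself. So let $x\in p$ and $u<x,y<v$, with $uxv$ and $uyv$ near-standard. By Lemma \ref{lem:easy} we may assume that $x\in O=O(u,y,v)$ and that $O$ is not reflecting.

\begin{claim}\label{claim:witness}
For every $s$ there is $x_1\in p\cap O$ such that $\bar c_sx_1$ is a $P$-tuple.
\end{claim}

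\begin{proof}
Suppose first that no entry of $\bar c_s$ is in $O$, and let $(u',v')$ be the gap containing $O$. By Lemma \ref{lem:orbital}(2), $O\subseteq O(u',y,v')$. So $u'xv'$ is near-standard by Lemma \ref{lem:easy}(1), and we can take $x_1=x$.

Suppose instead that some entry $w$ is in $O$. By Lemma \ref{lem:easy}(1), $uwv$ is near-standard. As $p$ is compatible with the type of $w$, there is $x_0\in p\cap O$ with $wx_0$ near-standard. Lemma \ref{lem:amalgam} gives $x_1\approx x_0$ over $w$ such that $\bar c_sx_1$ is a $P$-tuple, and $x_1\in O$ by Lemma \ref{lem:rigid}(1).
\end{proof}

Take $N$ from Lemma \ref{lem:rigid}(2), take $\tau\approx_Nuyv$ from $\mc{A}$, and let $s$ be the stage for $(p,\tau,N)$. The answer at that stage was positive, as witnessed by $y$ and the point $x_1$ from Claim \ref{claim:witness}. So some entry $x'\in p$ of $\bar c_{s+1}$ satisfies $\Near_{\tau,N}(y_{s+1},x')$, and hence $\Near_{\tau,N}(y,x')$. By the choice of $N$ we have $x'\in O$, and so $x'\approx x$ over $uv$ by Lemma \ref{lem:orbital}(1). Since $x'y$ is near-standard, so is $ux'yv$.
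\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $\bar a\in\mc{A}$ and $n\in\omega$, let $\theta_{\bar a,n}$ be the formula from Theorem \ref{thm:cght}(1) which defines $\equiv_{\delta_n}$-equivalence with $(\mc{A},\bar a)$. Write these formulas using $\neg$, $\bigvee$, and single quantifiers $\exists$, and let $F$ be the countable set consisting of their subformulas and those of $\exists y\,(y=y)$. For $\varphi\in F$ let $\varphi^*$ be the ultrapower of the set defined by $\varphi$ in $\mc{A}$. For each $\varphi$ there is $n$ such that $\psi^*$ is $\approx_n$-invariant for all subformulas $\psi$ of $\varphi$.

Starting from $P_0=\emptyset$, build increasing finite pairwise compatible sets $P_s$ and increasing $P_s$-tuples $\bar c_s$. We dovetail the following tasks, for all tuples from the points chosen so far.
\begin{enumerate}
\item If $\exists y\,\varphi\in F$ and $\bar a\in(\exists y\,\varphi)^*$, add a point $y$ with $\bar ay\in\varphi^*$, together with its type. This is possible by Lemma \ref{lem:dense}.
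\item Given $\bar a\approx\bar b$ and a chosen point $c$, add $d$ with $\bar ac\approx\bar bd$. This is possible by extension and Lemma \ref{lem:amalgam}.
\end{enumerate}
Let $\mc{B}\subseteq\mc{A}^*$ consist of all chosen points.

By induction on $\varphi\in F$, for $\bar a\in\mc{B}$ we have $\mc{B}\models\varphi(\bar a)$ if and only if $\bar a\in\varphi^*$. The quantifier step is task (1). For a disjunction, use that $\bar a$ is $\approx_n$ a tuple from $\mc{A}$, with $n$ large enough for the disjunction and all of its disjuncts. Taking the empty tuple, we get $\mc{B}\equiv_{\delta_n}\mc{A}$ for all $n$, and so $\mc{B}\equiv_\lambda\mc{A}$.

Suppose that $(\mc{B},\bar a)\equiv_\lambda(\mc{B},\bar b)$. Given $n$, choose $\bar a_0\approx_n\bar a$ in $\mc{A}$. Then $\bar a$ satisfies $\theta_{\bar a_0,n}$ in $\mc{B}$, hence so does $\bar b$, and therefore $\bar b\approx_n\bar a_0$. Thus $\bar a\approx\bar b$. By task (2), $\approx$ is a back-and-forth system on $\mc{B}$, so $\bar a$ and $\bar b$ are automorphic. As $\leq_\lambda$ and $\equiv_\lambda$ coincide, Lemma \ref{lem:internal} shows that all orbits are $\Pi_\lambda$-definable. Hence $\SR(\mc{B})\leq\lambda+1$.
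\end{proof}

\section{Lower bounds and exceptional cases}

Theorems \ref{thm:successor} and \ref{thm:limit} show that $g(\alpha)\leq\alpha+1$ for $\alpha\geq3$. In view of Theorem \ref{thm:ght}, the values still to be determined are those at $1$, $2$, $3$, and at $\lambda+1$, $\lambda+2$, $\lambda+3$ for $\lambda$ a limit.

\subsection{Small finite cases}

\begin{lemma}
We have $g(1)=g(2)=1$ and $g(3)=2$.
\end{lemma}

\begin{proof}
Every infinite linear order is $\leq_2\mathbb{Q}$. So a satisfiable $\Pi_2$ sentence holds in $\mathbb{Q}$ or in a finite order, and these have Scott rank $1$. The order $\omega$ has a $\Pi_3$ Scott sentence but no $\Pi_2$ Scott sentence, so $g(3)\geq2$.

Now let $G$ be a model of a $\Pi_3$ sentence $T$, and use Section \ref{sec:successor} with $\beta=2$ and $\mc{M}=G$. Montalb\'an \cite{MonCount} showed that there are only countably many $\equiv_2$-classes of linear orders, so there are only countably many labels. Fix a label $\ell$. By $(*)$, the open set $V_\ell$ of intervals having a neighborhood which avoids $\ell$ is dense in the wild set. More precisely, this remains so if we take $V_\ell$ to be the union of countably many open sets on each of which one fixed $\varphi\in S$ disagrees with $\ell$. Hence there is a sentence generic for $G$ which implies that no wild interval has label $\ell$. If $G$ had a wild interval, Lemma \ref{lem:generic} would then produce an interval with no label. So $G$ has none. By Lemmas \ref{lem:generic} and \ref{lem:tame}, $T$ has an atomic model, and its Scott rank is at most $2$ by Lemma \ref{lem:atomic}.
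\end{proof}

\subsection{Infinite successor cases}

We treat all of these at once. We use the following standard facts about ordinals, for $\mu\geq1$ (see \cite[Chapter 15]{AK} and \cite[Chapter II]{MonBook}). Any two non-zero multiples of $\omega^\mu$ are $\equiv_{2\mu}$-equivalent. Among well-orders, being a multiple of $\omega^\mu$ is a $\Pi_{2\mu}$ property of a point, and each order type below $\omega^\mu$ is $\Sigma_{2\mu}$-definable.

\begin{lemma}\label{lem:pairs}
Let $\beta$ be infinite and $\delta<\beta$. There are linear orders $P\equiv_\delta Q$ of Scott rank at most $\beta$ and a $\Sigma_\beta$ sentence true in $P$ and false in $Q$.
\end{lemma}

\begin{proof}
For $\beta=2\mu+1$ take $P=\omega^\mu\cdot2$ and $Q=\omega^\mu$, with the sentence saying that some point is a non-zero multiple of $\omega^\mu$.

For $\beta=2\mu+2$ take $P=\omega^{\mu+1}+\omega^\mu$ and $Q=\omega^{\mu+1}$, with the sentence saying that there is a largest multiple of $\omega^\mu$. To see that $P\equiv_{2\mu+1}Q$, answer a tuple whose bounded gaps are $\omega^\mu\cdot a_i+r_i$, where $r_i<\omega^\mu$, by the tuple whose bounded gaps are $\omega^\mu\cdot\min(a_i,1)+r_i$.

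In both cases each point is $\Sigma_\beta$-definable, by identifying the last multiple of $\omega^\mu$ weakly below it and its distance from that multiple. For $\beta$ a limit, use the pair for a successor ordinal above $\max(\delta,2)$ and below $\beta$.
\end{proof}

\begin{lemma}
For each infinite $\beta$ there is a satisfiable $\Pi_{\beta+1}$ sentence of linear orders all of whose models have Scott rank at least $\beta+2$.
\end{lemma}

\begin{proof}
We first work with linear orders whose points have colors in $\omega\cup\{*\}$. Points of color $*$ are \emph{blank}. Choose $\delta_n<\beta$ such that each $\delta<\beta$ is $\leq\delta_n$ for almost all $n$, and take $P_n\equiv_{\delta_n}Q_n$ from Lemma \ref{lem:pairs}. For $r\in2^\omega$, the \emph{letter} $W_r$ is $\sum_{n\in\omega}X_n$, where $X_n=P_n+Q_n$ if $r(n)=0$ and $X_n=Q_n+P_n$ if $r(n)=1$. The two summands of $X_n$ have colors $2n$ and $2n+1$, in that order. Let $T$ say:
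\begin{enumerate}
\item Each maximal convex set of non-blank points is a letter.
\item Collapsing each letter to a point yields a dense order without endpoints. In it the blank points are dense, and for each $s\in2^{<\omega}$ so are the letters $W_r$ with $r$ extending $s$.
\item No two of the letters have the same $r$.
\end{enumerate}
Within a letter, both $r(n)=0$ and $r(n)=1$ are $\Sigma_\beta$ properties, and $P_n$ and $Q_n$ have $\Pi_{\beta+1}$ Scott sentences. Relativizing to a letter costs only finitely many innermost quantifiers, which are absorbed because $\beta$ is infinite. So $T$ is $\Pi_{\beta+1}$, and it is clearly satisfiable. Let $\mc{N}\models T$.

\begin{claim}\label{claim:blank}
Any two intervals of $\mc{N}$ with blank endpoints are $\equiv_\beta$-equivalent.
\end{claim}

\begin{proof}
Let $1\leq\delta<\beta$. For large $n$, the $\equiv_\delta$-class of $W_r$ depends only on $r\restriction n$. So by (2) and the uniqueness of dense colorings of $\mathbb{Q}$, all convex sets arising from open intervals of the collapsed order are $\equiv_\delta$-equivalent. Given a tuple in one of our two intervals, take $n$ so large that, in addition, its non-blank entries have colors below $2n$. In the other interval, match its blank points by blank points and the letters it meets by letters with the same first $n$ bits, preserving the order. The resulting tuples are $\equiv_\delta$-equivalent.
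\end{proof}

By (3) every automorphism fixes each letter setwise, and so it fixes each blank point. Suppose that a blank point $x$ satisfies $\psi(x,\bar b)$, where $\psi$ is $\Pi_\beta$. We may take $x$ not to be in $\bar b$. Choose blank points $u<x<x'<v$ with no entry of $\bar b$ in $[u,v]$. By Claim \ref{claim:blank}, $x'$ also satisfies $\psi(x',\bar b)$. So the orbit $\{x\}$ is not $\Sigma_{\beta+1}$-definable.

To remove the colors, number them $1,2,\dots$ and replace each point of the $k$th color by $\mathbb{Z}+k+\mathbb{Z}$. Call a maximal set of points at finite distance from each other a \emph{block}. The orders obtained in this way are those in which every block is finite or $\mathbb{Z}$, every finite block is adjacent to a $\mathbb{Z}$-block on each side, and every $\mathbb{Z}$-block is adjacent to exactly one finite block. This condition, and the colored order on the finite blocks, are definable at a finite level. So the images of the models of $T$ form a $\Pi_{\beta+1}$ class. The replacement preserves $\equiv_\beta$, and automorphisms of the image induce automorphisms of $\mc{N}$. The previous paragraph therefore applies to a point in the finite block which replaces $x$, where any entries of $\bar b$ in the copy of $\mathbb{Z}+k+\mathbb{Z}$ for $x$ are moved to the copy for $x'$.
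\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
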